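# Exact bounds on the coupling ratio of spin glasses in a field, and a quasi-first-order transition from Gaussian pair interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

The critical state of a spin glass in a field is described by the Bray–Roberts theory, and the ratio $\lambda$ of its two cubic couplings is used to diagnose the order of the transition. Simulations support the theory and find $\lambda<1$. How much of this follows from the microscopic Hamiltonian? For Gaussian couplings and fields we prove the Bray–Roberts relations on every graph, with explicit errors. We then prove that an overlap distribution with weight $x>1/2$ at its lower edge forces $\lambda\ge 4/(8-5x)$. This bound is sharp, and gives $\lambda\ge4/3$ for the distribution that characterizes a quasi-first-order transition. Finally, we show that fluctuations can drive $\lambda$ above one. Independent Gaussian pair couplings yield finite-range four-dimensional models with arbitrarily large susceptibility and $\lambda$ arbitrarily close to $4/3$. They also yield a hierarchical model with a quasi-first-order transition.

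## I. Introduction

Spin glasses in a field develop large correlations near the de Almeida–Thouless (dAT) line [1]. Bray and Roberts [2] proposed that only the replicon modes become critical, which leaves two cubic couplings out of eight. In mean field (MF) theory, a ratio $\lambda>1$ between the two couplings makes the transition discontinuous [3]. Höller and Read [4] argued that fluctuations may push an ordinary Ising spin glass into that regime. The transition would then be quasi-first-order: part of the order parameter jumps, with no latent heat, before the dAT instability is reached.

Fernandez et al. [5] tested these ideas in dimension $D=4$. They found a small longitudinal susceptibility and consistent three- and four-replica estimators, with $\lambda\approx0.55$. They concluded that $\lambda<1$ and that the scenario of Ref. [4] is unlikely. Later simulations in $D=6$ and $D=5$ also found no sign of that scenario [6,7].

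Three questions remain. The first is whether the agreement of the estimators is exact. The second is what a finite system would show at a quasi-first-order transition: the threshold $\lambda=1$ comes from MF theory in infinite volume, whereas simulations extrapolate finite-size values. The third is whether independent Gaussian pair couplings can produce such a transition at all. The standard examples use Potts spins [3], multi-spin couplings [8] or correlated couplings [9].

We answer the three questions for centered Gaussian disorder. The first two answers hold in every dimension, including for the $D=4$ Edwards–Anderson (EA) model. We do not compute $\lambda$ for that model, nor do we treat the binary couplings and uniform field simulated in Ref. [5].

## II. Summary of the theoretical framework

We consider $N$ Ising spins with

$$-\beta\mathcal H=\sum_{i<j}\sqrt{a_{ij}}\,g_{ij}S_iS_j+\sqrt a\sum_i g_iS_i . \tag{1}$$

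The $g$'s are independent standard Gaussians, the variances $a_{ij}\ge0$ are arbitrary, and $a=\beta^2h^2>0$. We write $\mathbb E=\overline{\langle\cdots\rangle}$ for the thermal and disorder average.

Let $Q_{kl}=N^{-1}\sum_iS_i^kS_i^l$ be the overlap of replicas $k$ and $l$. Set $q=\mathbb EQ_{12}$, $\delta_{kl}=Q_{kl}-q$ and $v=\mathbb E\delta_{12}^2$. The susceptibilities are

$$\chi_1=Nv,\qquad\chi_2=N\mathbb E\,\delta_{12}\delta_{13},\qquad\chi_3=N\mathbb E\,\delta_{12}\delta_{34}.$$

Their replicon and longitudinal combinations are

$$\chi_R=\chi_1-2\chi_2+\chi_3=\frac1N\sum_{ij}\overline{\langle S_iS_j\rangle_c^2},\qquad \chi_L=\chi_1-4\chi_2+3\chi_3 .$$

The coupling ratio is $\lambda=\omega_2/\omega_1$, where [10]

$$\omega_1=\frac1N\sum_{ijk}\overline{\langle S_iS_j\rangle_c\langle S_jS_k\rangle_c\langle S_kS_i\rangle_c},\qquad \omega_2=\frac1{2N}\sum_{ijk}\overline{\langle S_iS_jS_k\rangle_c^2}.$$

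Both quantities are non-negative. Define $\mathcal W_1,\dots,\mathcal W_8$ as $N^2\mathbb E$ of, respectively,

$$\delta_{12}\delta_{23}\delta_{31},\ \ \delta_{12}^3,\ \ \delta_{12}^2\delta_{13},\ \ \delta_{12}^2\delta_{34},\ \ \delta_{12}\delta_{13}\delta_{24},\ \ \delta_{12}\delta_{13}\delta_{14},\ \ \delta_{12}\delta_{13}\delta_{45},\ \ \delta_{12}\delta_{34}\delta_{56}.$$

One has exactly [10]

$$\begin{aligned}\omega_1&=\mathcal W_1-3\mathcal W_5+3\mathcal W_7-\mathcal W_8,\\ \omega_2&=\tfrac12\mathcal W_2-3\mathcal W_3+\tfrac32\mathcal W_4+3\mathcal W_5+2\mathcal W_6-6\mathcal W_7+2\mathcal W_8 .\end{aligned}$$

The Bray–Roberts theory predicts that, at criticality, these agree with the three- and four-replica estimators [5,10]

$$\omega_1^{(3)}=\tfrac1{30}(11\mathcal W_1-4\mathcal W_2),\qquad\omega_2^{(3)}=\tfrac1{30}(8\mathcal W_1-2\mathcal W_2), \tag{2}$$

$$\begin{aligned}\omega_1^{(4)}&=\tfrac{23}{30}\mathcal W_1+\tfrac1{20}\mathcal W_2-\tfrac35\mathcal W_3+\tfrac9{20}\mathcal W_4-\tfrac65\mathcal W_5+\tfrac12\mathcal W_6,\\ \omega_2^{(4)}&=\tfrac7{15}\mathcal W_1+\tfrac25\mathcal W_2-\tfrac95\mathcal W_3+\tfrac35\mathcal W_4-\tfrac35\mathcal W_5+\mathcal W_6 .\end{aligned}$$

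Finally, $\Lambda_1=\omega_1/(\chi_R^{3/2}N^{1/2})$ is the dimensionless coupling. It has a finite, non-zero limit at an ordinary critical point.

## III. Analytical results

### The Bray–Roberts relations in any dimension

**Theorem 1.** *For every model (1),*

$$|\chi_L|\le\frac1{2a},\qquad0\le\chi_1-2\chi_2\le\frac1a,\qquad|\chi_1-3\chi_R|\le\frac3{2a}. \tag{3}$$

*Moreover, for $i=1,2$ and $R=3,4$,*

$$|\omega_i-\omega_i^{(R)}|\le4\mathcal E,\qquad\mathcal E\equiv\chi_1\sqrt{\frac{2N}{a}\log\frac8v}. \tag{4}$$

The proof is in Appendix A. It is a quantitative form of the Ghirlanda–Guerra argument [11]. It uses a recent observation: conditioned on one equilibrium configuration, Gaussian disorder is log-concave, and gauge symmetry removes the conditioning (see Ref. [12] and the works credited there).

The longitudinal susceptibility is therefore bounded at every temperature and size. For large $\chi_R$, the error of the estimators relative to $\omega_1$ is at most of order $\Lambda_1^{-1}\sqrt{\log N/(a\chi_R)}$. At a critical point of a lattice of linear size $L$, this is $L^{-(2-\eta)/2}\sqrt{\log L}$. Since the theorem assumes nothing about the transition, agreement of the estimators cannot reveal its nature. That information lies in the value of $\lambda$.

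### The signature of a quasi-first-order transition

The next result bounds $\lambda$ using only the distribution of a single overlap. It assumes neither ultrametricity nor an effective Hamiltonian.

**Theorem 2.** *Consider any sequence of models (1) with $N\to\infty$. Let $c=c_N>0$ and $p=\mathrm{Prob}(Q_{12}<q-c)$. Suppose that*

$$\frac{v}{v+c^2}\to x>\frac12,\qquad p\le c,\qquad\mathcal E+N^2p=o(N^2v^2/c).$$

*Then*

$$\liminf\lambda\ge\frac4{8-5x}. \tag{5}$$

Two cases are of direct interest. In both, $a$ is bounded away from zero.

**(a) Broken phase.** Suppose that the overlap distribution tends to a non-trivial limit with weight $x>1/2$ at the lower edge of its support. Then Eq. (5) holds.

**(b) Transition region.** Suppose that $N^{-1}\log N\ll v\ll1$, and that $p\le N^{-3}$ for $c=C(v+\sqrt{\log N/N})$ with some constant $C$. Then

$$\liminf\lambda\ge4/3 .$$

Case (b) describes a quasi-first-order transition at finite size. There the distribution consists of a Gaussian peak of width $N^{-1/2}$ and a second peak, of small weight $w$, at a finite distance above it. The second peak gives $v\asymp w$ and shifts the mean by $O(w)$.

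The relevant comparison for the measured value $0.55$ is thus with $4/3$. If that value is asymptotic and also holds for Gaussian disorder, Theorem 2 excludes this form of transition in $D=4$.

The bound (5) is sharp, as the following formula shows.

**Proposition 3.** *Fix $a$. Suppose that the overlaps converge in law to an ultrametric array with a non-trivial cumulative distribution $x(s)$. Suppose also that Guerra's relation holds in the limit: given $Q_{12}$, the overlap $Q_{13}$ equals $Q_{12}$ or is an independent copy of it, each with probability $1/2$. Then*

$$\lambda\to\frac4{8-5\bar x}\in\Big[\frac12,\frac43\Big],$$

*where $\bar x$ is the average of $x(s_2)$ over $s_1<s_2<s_3$ with weight $x(s_1)[1-x(s_3)]$.*

These hypotheses are properties of the Parisi solution [13]. For one-step breaking, $\bar x$ is the breaking parameter. Theorem 2, cases (a) and (b), and Proposition 3 are proved in Appendix B.

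### Pair interactions that produce $\lambda>1$

Just below a continuous MF transition, the breaking parameter equals the value of $\lambda$ above the transition [3]. By Eq. (5), the broken phase then has a larger $\lambda$. A finite piece of that phase can serve as the elementary unit of a new MF model, and the step can be repeated. We now make this precise.

Let $B$ be a finite model (1), called a block. It has $K$ spins, field variance $a$, mean overlap $q_B$, replicon susceptibility $\chi_B$ and ratio $\lambda_B$. We assume $a\chi_B\ge5$.

Take $M$ independent copies of $B$. Join every pair of the $N=MK$ spins by an additional Sherrington–Kirkpatrick (SK) bond of variance $\epsilon/N$, with $0<\epsilon\le2/\chi_B$. Lower the field variance to

$$b=a-\epsilon q_B ,$$

which compensates for the replica-symmetric cavity field. The result is again a model (1). For $M\to\infty$, its dAT instability lies at $\epsilon=1/\chi_B$. Define

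$$f(x)=\frac{8x}{6-x}\quad(x\le\tfrac12),\qquad f(x)=\frac4{8-5x}\quad(\tfrac12\le x\le1).$$

**Theorem 4.** *For $M\to\infty$, replica symmetry first breaks at some $\epsilon_c\in(0,1/\chi_B]$. The free energy is continuously differentiable.*

*(i) Let $0<x_*<\min(\lambda_B,1)$. At every $\epsilon$ in the broken phase close enough to $\epsilon_c$, the ratio $\chi_R/N$ has a positive limit and $\liminf_M\lambda\ge f(x_*)$.*

*(ii) If $\lambda_B>1$, then $\epsilon_c<1/\chi_B$ and the transition is quasi-first-order. Precisely, there is $\Delta>0$ with the following property. As $\epsilon\downarrow\epsilon_c$ in the broken phase, the Parisi measure has an atom whose position tends to $q_B$ and whose weight tends to one. All its remaining weight lies in $[q_B+\Delta,1]$.*

The proof is in Appendices C and D.

To start the iteration, take a single spin. With $t=\tanh(\sqrt a\,g)$,

$$\lambda=\frac{2\,\overline{t^2(1-t^2)^2}}{\overline{(1-t^2)^3}}\longrightarrow\frac{8/15}{16/15}=\frac12\qquad(a\to\infty).$$

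In the same limit $a\chi_R=a\,\overline{(1-t^2)^2}\to\infty$, so this is an admissible block.

At each step, choose $\epsilon$ as in part (i) and then choose $M$ large but finite. Since $\chi_R$ grows like $N$, the result is again an admissible block. Up to arbitrarily small losses, the successive lower bounds on $\lambda$ are

$$\frac12\ \longrightarrow\ \frac8{11}\ \longrightarrow\ \frac{11}{12}\ \longrightarrow\ \frac{48}{41}\ \longrightarrow\ \frac43 .$$

The third step produces a block with $\lambda_B>1$, so part (ii) applies at the fourth. This proves the first half of our main result. The second half is proved at the end of Appendix D.

**Theorem 5.** *There is an Ising spin glass with independent centered Gaussian pair couplings and fields that undergoes a quasi-first-order transition. Moreover, in every dimension $D$ there are finite-range models (1) on $\mathbb Z^D$, with periodic variances and all nearest-neighbor bonds present, whose infinite-volume $\chi_R$ is arbitrarily large and whose $\lambda$ exceeds any prescribed number below $4/3$.*

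## IV. Conclusions

For Gaussian disorder, the Bray–Roberts relations tested in Ref. [5] are theorems in every dimension. The link between $\lambda$ and a discontinuous onset of replica symmetry breaking is also a theorem, and it gives the sharp finite-size value $4/3$.

The inequality $\lambda<1$ has a different status. It fails for some four-dimensional, finite-range models with the same spins, symmetries and kind of interaction as the Gaussian EA model. Fluctuations alone can raise $\lambda$ from $1/2$ to above one and make the transition discontinuous, as Höller and Read proposed.

Our example of a transition has infinite-range bonds at its last level, and we do not prove a transition for the finite-range models. The value of $\lambda$ in the homogeneous nearest-neighbor model remains a numerical question. Any proof that it is below one must use more than the general form (1) and the dimension.

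## Appendix A: Finiteness of the longitudinal sector and accuracy of the estimators.

Let $e$ label sites and bonds, with spin or spin product $S_e$ and variance $a_e$. Set $y_e=g_eS_e^1$. Both the Gaussian measure and the partition function $Z$ are gauge invariant. Hence the density of $y$ under $\mathbb E$ is proportional to

$$\exp\Big[-\tfrac12|y|^2+\sum_e\sqrt{a_e}\,y_e-\log Z(y)\Big].$$

The function $\log Z$ is convex, so minus the exponent has Hessian at least the identity. This remains true after adding a linear term.

The Brascamp–Lieb inequality [14] bounds the variance of $U=\sum_eu_ey_e$ by $|u|^2$ under any such density. Applying it to the densities tilted by $e^{tU}$ and integrating twice in $t$ gives

$$\mathrm{Var}\,U\le|u|^2,\qquad\mathbb E\,e^{t(U-\mathbb EU)}\le e^{t^2|u|^2/2}. \tag{A1}$$

From now on $U=\sum_ig_iS_i^1$. Let $\phi$ be a function of the spins of $n$ replicas. Gaussian integration by parts gives $\mathbb EU=N\sqrt a(1-q)$ and

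$$\mathbb E\,\phi\Big(\sum_{l=2}^n\delta_{1l}-n\,\delta_{1,n+1}\Big)=\frac{\mathrm{Cov}(\phi,U)}{N\sqrt a}. \tag{A2}$$

**Two-point bounds.** The same integration by parts, followed by Eq. (A2) with $\phi=\delta_{12}$, gives

$$\mathrm{Var}\,U=N-N\sqrt a\,\mathrm{Cov}(\delta_{12},U)=N[1-a(\chi_1-2\chi_2)].$$

This lies in $[0,N]$, which proves the second bound in Eq. (3).

The mean thermal variance of $U$ is $\partial^2\overline{\log Z}/\partial(\sqrt a)^2$. Since $\partial_a\overline{\log Z}=N(1-q)/2$ and $\partial_aq=\chi_L$, it equals $N(1-q-2a\chi_L)$. It also lies in $[0,N]$, which proves the first bound. The third follows from $\chi_1-3\chi_R=-\chi_L-(\chi_1-2\chi_2)$.

**Three-point bounds.** Let $\phi$ be a product of two $\delta$'s, so that $|\phi|\le4$ and $m\equiv\mathbb E|\phi|\le v$. For a probability density $w$ one has the entropy inequality $\mathbb E\,wX\le\mathbb E\,w\log w+\log\mathbb Ee^X$. Take $w=|\phi|/m$ and $X=t|U-\mathbb EU|$, use Eq. (A1), and optimize over $t$. This gives

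$$|\mathrm{Cov}(\phi,U)|\le m\sqrt{2N\log(8/m)}\le v\sqrt{2N\log(8/v)}.$$

Now apply Eq. (A2) with the following choices, where the marked replica plays the role of replica 1.

| $\phi$ | $n$ | Marked replica | $N^2\times$ left side of Eq. (A2) |
|---|---|---|---|
| $\delta_{12}^2$ | 2 | 1 | $r_1=\mathcal W_2-2\mathcal W_3$ |
| $\delta_{12}^2$ | 3 | 3 | $r_2=2\mathcal W_3-3\mathcal W_4$ |
| $\delta_{12}\delta_{13}$ | 3 | 1 | $r_3=2\mathcal W_3-3\mathcal W_6$ |
| $\delta_{12}\delta_{13}$ | 3 | 2 | $r_4=\mathcal W_1+\mathcal W_3-3\mathcal W_5$ |
| $\delta_{12}\delta_{34}$ | 4 | 1 | $r_5=\mathcal W_4+2\mathcal W_5-4\mathcal W_7$ |
| $\delta_{12}\delta_{34}$ | 5 | 5 | $r_6=4\mathcal W_7-5\mathcal W_8$ |

Each $|r_j|$ is at most $\mathcal E$. Direct substitution gives

$$\begin{aligned}60(\omega_1-\omega_1^{(3)})&=8r_1-11r_2+38r_4-33r_5+12r_6,\\ 30(\omega_2-\omega_2^{(3)})&=17r_1-4r_2-20r_3-8r_4+33r_5-12r_6,\\ 60(\omega_1-\omega_1^{(4)})=-30(\omega_2-\omega_2^{(4)})&=-3r_1-2r_2+10r_3+14r_4-33r_5+12r_6 .\end{aligned}$$

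Equation (4) follows. ∎

## Appendix B: Computing $\lambda$ from the overlap distribution.

**Proof of Theorem 2.** Set $\Omega=N^2v^2/c$ and $A=2\mathcal W_1-\mathcal W_2$. Since $|\delta_{12}|\le2$ and its mean vanishes,

$$v\le2\,\mathbb E|\delta_{12}|\le4c+8p\le12c .$$

The factor $\delta_{12}+c$ is negative only with probability $p$. Therefore

$$\mathbb E(\delta_{12}+c)(\delta_{13}-\delta_{23})^2\ge-O(p),\qquad\mathbb E(\delta_{12}+c)(\delta_{12}-v/c)^2\ge-O(p).$$

The first expectation equals $2(\mathcal W_3-\mathcal W_1)/N^2+2c(\chi_1-\chi_2)/N$. The second equals $\mathcal W_2/N^2+cv-v^2/c$. Using $|r_1|\le\mathcal E$ and Eq. (3), we obtain

$$A\le N^2cv+Nc/a+O(\mathcal E+N^2p),\qquad\mathcal W_2\ge\Omega-N^2cv-O(N^2p). \tag{B1}$$

The hypothesis $\mathcal E=o(\Omega)$ implies $v\sqrt{aN}/c\to\infty$, and hence $Nc/a=o(\Omega)$. Also $c^2/v\to(1-x)/x$. Thus

$$\frac A\Omega\le\frac{1-x}x+o(1),\qquad\frac{\mathcal W_2}\Omega\ge\frac{2x-1}x-o(1). \tag{B2}$$

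Equations (2) and (4) give

$$3[(8-5x)\omega_2-4\omega_1]=(1-x)\mathcal W_2-(2x-1)A+O(\mathcal E), \tag{B3}$$

$$33\omega_2-24\omega_1=\mathcal W_2+O(\mathcal E). \tag{B4}$$

By Eq. (B2), the right side of Eq. (B3) is at least $-o(\Omega)$. By Eqs. (B2) and (B4), and $\omega_1\ge0$, the ratio $\omega_2/\Omega$ is bounded away from zero. Dividing Eq. (B3) by $\omega_2$ proves Eq. (5). ∎

**Case (a).** Let $q_0$ be the lower edge of the limiting distribution, and let $X=Q_{12}-q_0\ge0$ in the limit. Cauchy–Schwarz gives $(\mathbb EX)^2\le(1-x)\mathbb EX^2$, that is,

$$\frac{v}{v+(q-q_0)^2}\ge x. \tag{B5}$$

Apply Theorem 2 with $c=q-q_0+\kappa$, for which $p\to0$. Then let $\kappa\downarrow0$. This argument uses only Eq. (B5) and the vanishing of the probability below $q_0-\kappa$.

**Case (b).** Here $c^2/v\to0$, so $x=1$. In addition $v/c\gg\sqrt{\log N/N}$ and $p\ll v^2/c$. These are the remaining hypotheses of Theorem 2.

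**Proof of Proposition 3.** In the limit, write $\delta_{kl}=\int ds\,[I_{kl}(s)-\mathbb EI_{kl}(s)]$, where $I_{kl}(s)$ is the indicator of $Q_{kl}>s$. Take $s_1<s_2<s_3$ and put $x_j=x(s_j)$.

The indicators for a single pair are nested. Their centered triple product has mean

$$x_1(2x_2-1)(1-x_3).$$

For a triangle, ultrametricity gives $I_{12}(s_1)I_{13}(s_2)I_{23}(s_3)=I_{13}(s_2)I_{23}(s_3)$. Guerra's relation gives, for $s\le s'$,

$$\mathbb E\,I_{13}(s)I_{23}(s')=\tfrac12[2-x(s)][1-x(s')].$$

The centered triple product on the triangle therefore has mean $\frac12x_1x_2(1-x_3)$.

These two expressions are the integrands of $\mathcal W_2/N^2$ and $\mathcal W_1/N^2$. Since $\mathcal E=o(N^2)$, Eq. (2) shows that the integrands of $\omega_1/N^2$ and $\omega_2/N^2$ are $x_1(1-x_3)/60$ times $8-5x_2$ and $4$, respectively. Integrating and taking the ratio proves the formula. ∎

## Appendix C: The Parisi measure of the coupled blocks.

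Let $\mu$ be a probability measure on $[0,1]$ and set $x(s)=\mu([0,s])$. Let $H_B$ be the bond part of $-\beta\mathcal H$ for one block. For $y\in\mathbb R^K$, solve

$$\partial_s\Phi=-\frac\epsilon2\big(\nabla^2\Phi+x(s)|\nabla\Phi|^2\big),\qquad\Phi(1,y)=\log\sum_Se^{H_B(S)+y\cdot S}.$$

The Parisi formula states that

$$F\equiv\lim_{M\to\infty}\frac{\overline{\log Z}}N=\min_\mu\mathcal P(\mu),\qquad\mathcal P(\mu)=\frac1K\mathbb E\,\Phi(0,\sqrt b\,g)-\frac\epsilon2\int_0^1s\,x(s)\,ds .$$

This is a special case of the formula for convex vector spin glasses (Ref. [15], Theorem 1.1 and Sec. 8). The vector spin has components $S_i$ and $S_iS_j$. The interaction is the square of the summed overlaps of the components $S_i$. The block bonds and the fields enter as Gaussian external fields.

We use the standard regularity of the Parisi equation [16]. The spatial derivatives of $\Phi$ are bounded, and they are continuous in $s$, in $\epsilon$, and in $\mu$ for the weak topology. The analysis through the function $\Gamma$ below follows the method of Ref. [16].

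Let

$$dY_s=\epsilon\,x(s)\nabla\Phi\,ds+\sqrt\epsilon\,dW_s,\qquad Y_0=\sqrt b\,g,$$

and define $\Gamma(s)=K^{-1}\mathbb E|\nabla\Phi(s,Y_s)|^2$. Write $\Phi''$ and $\Phi'''$ for the tensors of second and third derivatives. Itô's formula gives

$$\Gamma'=\frac\epsilon K\mathbb E\|\Phi''\|^2,\qquad\Gamma''=\frac{\epsilon^2}K\mathbb E\big[\|\Phi'''\|^2-2x(s)\,\mathrm{Tr}\,(\Phi'')^3\big], \tag{C1}$$

the second identity holding almost everywhere. From now on $\mu$ is any minimizer, and $q_0$ is the lowest point of its support.

**Conditions on the support.** Linearizing the Parisi equation gives

$$\delta\mathcal P=\frac\epsilon2\int G\,d(\delta\mu),\qquad G(u)=\int_u^1[\Gamma(s)-s]\,ds .$$

Hence $\mu$ is supported on the minima of $G$. Since $\Gamma(0)>0$ and $\Gamma(1)<1$, these minima are interior. Thus

$$\Gamma(s)=s,\qquad\Gamma'(s)\le1\qquad\text{on the support of }\mu. \tag{C2}$$

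We shall use one consequence repeatedly: *$\Gamma$ cannot be strictly convex between two points of the support.* Otherwise $\Gamma'>1$ at the upper point.

Let $Y,Y'$ be centered Gaussian vectors with variance $z_0=b+\epsilon q_0$ per component and mutual covariance $z\in[0,z_0]$. Define

$$\Psi(z)=K^{-1}\mathbb E\,\nabla\Phi(q_0,Y)\cdot\nabla\Phi(q_0,Y').$$

For $s\le q_0$ we have $\Gamma(s)=\Psi(b+\epsilon s)$. The Hermite expansion shows that $\Psi$ is a power series with non-negative coefficients. It is strictly convex, because $\nabla\Phi$ is bounded and non-constant. Our parameters satisfy $b\ge3\epsilon/2$, so Eq. (C2) implies

$$\Psi(b+\epsilon u)>u\qquad(-1\le u<q_0). \tag{C3}$$

**Moments of the overlap.** The finite-size free energy is convex in $(\sqrt b,\sqrt\epsilon)$. Its second derivatives are thermal variances, so Eq. (A1) bounds them uniformly in $N$. Hence $F$ is continuously differentiable, and the finite-size derivatives

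$$\partial_b:\ \tfrac12(1-\mathbb EQ_{12}),\qquad\partial_\epsilon:\ \tfrac14(1-\mathbb EQ_{12}^2)$$

converge to those of $F$.

At fixed $\mu$, the function $\mathcal P$ bounds $F$ from above and touches it at the given $(b,\epsilon)$. Their gradients therefore agree. Itô's formula gives

$$K^{-1}\mathbb E\,\nabla^2\Phi(s,Y_s)=1-x(s)\Gamma(s)-\int_{(s,1]}\Gamma\,d\mu .$$

Together with Eq. (C2), this yields $\partial_b\mathcal P=\frac12(1-\int s\,d\mu)$ and $\partial_\epsilon\mathcal P=\frac14(1-\int s^2d\mu)$.

Thus the mean and variance of $\mu$ are the limits of $q$ and $v$. They are the same for all minimizers and depend continuously on $\epsilon$.

**The transition.** Suppose that $\mu$ is a single atom at $s$. By Eq. (C2), $s$ equals the mean overlap of $B$ at field variance $b+\epsilon s$. The slope of that function of $s$ is at most $\epsilon/(2b)<1$, by Eq. (3). The only solution is therefore $s=q_B$.

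For this measure, $\Phi(q_B,\cdot)$ differs from $\Phi(1,\cdot)$ by a constant, and $Y_{q_B}$ is Gaussian with variance $a$. In particular $\Gamma'(q_B)=\epsilon\chi_B$.

Let $\epsilon_c$ be the infimum of the $\epsilon$ at which $\mu$ has positive variance. For small $\epsilon$ we have $\Gamma'<1$ everywhere, so $\epsilon_c>0$. Equation (C2) gives $\epsilon_c\le1/\chi_B$.

By continuity of the moments, $\mu$ is the atom at $q_B$ when $\epsilon=\epsilon_c$, and $\mu$ converges to this atom as $\epsilon\to\epsilon_c$. Also $q_0\to q_B$. Indeed, any limit point of $q_0$ is at most $q_B$ and solves $\Gamma(s)=s$ at $\epsilon_c$, and Eq. (C3) excludes smaller solutions.

Equation (C1) now gives

$$\Gamma''(s)=2\epsilon^2\omega_1^B\,[\lambda_B-x(s)+o(1)]\qquad(\epsilon\to\epsilon_c,\ s\to q_B), \tag{C4}$$

where $\omega_1^B>0$ is the value of $\omega_1$ for the block.

**Weight of the lowest atom.** Fix $x_*<\min(\lambda_B,1)$. Suppose that $\mu(\{q_0\})<x_*$ along a sequence $\epsilon\downarrow\epsilon_c$. Then $q_1=\inf\{s:x(s)\ge x_*\}$ belongs to the support, exceeds $q_0$, and tends to $q_B$. By Eq. (C4), $\Gamma$ is eventually strictly convex on $[q_0,q_1]$, which is impossible. Hence

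$$\mu(\{q_0\})\ge x_*\qquad\text{for }\epsilon\text{ close enough to }\epsilon_c. \tag{C5}$$

**Proof of Theorem 4(ii).** If $\lambda_B>1$, Eq. (C4) gives $\Gamma''>0$ on a fixed interval $(q_B-\Delta,q_B+\Delta)$ for all $\epsilon$ near $\epsilon_c$. This interval contains only one point of the support, namely $q_0$. Its weight tends to one.

Suppose that $\epsilon_c\chi_B=1$. At $\epsilon_c$ we would then have $\Gamma'(q_B)=1$, and hence $\Gamma(s)>s$ just above $q_B$. The function $G$ would decrease there, contradicting its minimality at $q_B$. Thus $\epsilon_c<1/\chi_B$. ∎

## Appendix D: The coupling ratio of the coupled blocks.

Fix $\epsilon$ in the broken phase, close enough to $\epsilon_c$ for Eq. (C5) to hold. Then $v$ has a positive limit, and Eq. (3) gives $\chi_R=Nv/3+O(1)$.

**The lower edge.** We adapt Talagrand's proof of the positivity of the overlap [17]. Take two systems with identical bonds and with fields of correlation $\rho\in[2/3,1]$. Let $Z_u$ be their joint partition function restricted to mutual overlap $u\le q_0$.

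The Guerra–Talagrand interpolation replaces the SK bonds by fields indexed by a Ruelle cascade, with covariances $\epsilon q^{kl}$. We take $q^{11}=q^{22}$ to be the cascade overlap, of law $\mu$, and $q^{12}=u$ for all pairs of branches. Once the external fields are included, this is a valid covariance because $0\le\rho b+\epsilon u\le z_0$.

The derivative along the interpolation is

$$-\frac\epsilon2\Big(1-\int s^2d\mu\Big)-\frac\epsilon4\sum_{k,l=1}^2\mathbb E\,(Q^{kl}-q^{kl})^2 .$$

Here $Q^{kl}$ is the overlap between systems $k$ and $l$ in two replicas of the pair. The terms in $u^2$ have cancelled by the constraint. The first term is twice the correction in $\mathcal P$, and the second is non-positive.

At the decoupled end, release the constraint with a multiplier $\theta$. At $\theta=0$ the two cascades factorize above the root, so the bound equals $2\mathcal P(\mu)$. Its slope in $\theta$ is $\Psi(\rho b+\epsilon u)-u$. Its second derivative is a variance of $S\cdot S'$ within one block, divided by $K$, and so is at most $K$. Optimizing over $\theta$ gives

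$$\frac1N\overline{\log Z_u}\le2F-\frac{[\Psi(\rho b+\epsilon u)-u]^2}{2K}+o(1).$$

Fix $\kappa>0$. By Eq. (C3), the bracket is bounded away from zero for $u\le q_0-\kappa$, provided that $\rho=1$ or $\rho$ is close enough to one. Gaussian concentration and a sum over the at most $N+1$ values of $u$ then give

$$\mathrm{Prob}(Q\le q_0-\kappa)\to0 \tag{D1}$$

for the mutual overlap $Q$, at each such $\rho$.

**Theorem 4(i) for $x_*>1/2$.** The mean and variance of $\mu$ satisfy Eq. (B5) with $x=x_*$, by Eq. (C5). They are the limits of $q$ and $v$. Equation (D1) at $\rho=1$ supplies the other input of case (a) in Appendix B. Hence $\liminf\lambda\ge4/(8-5x_*)$.

**Theorem 4(i) for $x_*\le1/2$.** We need a lower bound on $\omega_2$. We use the Hermite expansion familiar from the study of disorder chaos [18]. The mean overlap of the two systems above is

$$q(\rho)=\sum_k\alpha_k\rho^k,\qquad\alpha_k\ge0 .$$

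Differentiating at $\rho=1$ gives

$$\sum_kk\alpha_k=b\chi_R,\qquad\sum_kk(k-1)\alpha_k=2b^2\omega_2 .$$

For $k\ge1$ one has $(1-\rho^k)^{-1}\le1+[k(1-\rho)]^{-1}$. Cauchy–Schwarz therefore gives

$$b^2\chi_R^2\le[q-q(\rho)]\Big[2b^2\omega_2+b\chi_R\,\frac{2-\rho}{1-\rho}\Big].$$

Set $c=q-q_0$ and $\Omega=N^2v^2/c$. By Eq. (D1), $q-q(\rho)\le c+\kappa+o(1)$ for a fixed $\rho<1$ close to one. Letting $N\to\infty$ and then $\kappa\downarrow0$ yields

$$\omega_2\ge[1-o(1)]\,\Omega/18 .$$

The second inequality in Eq. (B1) did not use $x>1/2$. Together with Eqs. (B4) and (B5), it gives

$$33\omega_2-24\omega_1\ge-\Big[\frac{1-2x_*}{x_*}+o(1)\Big]\Omega\ge-\Big[18\,\frac{1-2x_*}{x_*}+o(1)\Big]\omega_2 .$$

Hence $\liminf\lambda\ge8x_*/(6-x_*)$. This completes the proof of Theorem 4. ∎

**The finite-range models of Theorem 5.** Four steps of the iteration give a finite block with $\chi_R$ as large as we wish and $\lambda$ above any prescribed number below $4/3$. Tile $\mathbb Z^D$ with boxes of size $K\times1\times\dots\times1$, and place an independent copy of the block in each box. Join nearest neighbors in different boxes by Gaussian bonds $J$ of variance $\tau$. At $\tau=0$, the quantities $\chi_R$, $\omega_1$ and $\omega_2$ equal those of the block.

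Changing the spins outside a box changes its conditional law, in total variation, by at most a constant times $\sum|J|$. The sum runs over the weak bonds touching that box. These bounds have mean $O(\sqrt\tau)$ and are independent for non-adjacent boxes.

For small $\tau$, disagreement percolation [19] then shows that the averaged absolute connected two- and three-point functions decay exponentially in the diameter of their arguments. The decay is uniform in the volume and in $\tau$. The sums defining $\chi_R$, $\omega_1$ and $\omega_2$ thus converge uniformly, and each term is continuous at $\tau=0$. A sufficiently small $\tau>0$ completes the proof of Theorem 5. ∎
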